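\documentclass[10pt,aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\providecommand{\ed}{\mathrm{d}}
\providecommand{\mc}{\boldsymbol{\chi}}
\providecommand{\cP}{\mathcal{P}}
\providecommand{\sG}{{}^{*}\Gamma}
\providecommand{\sg}{{}^{*}\!g}
\providecommand{\Ro}{\mathring{R}}
\newtheorem{result}{Result}

\begin{document}

\title{Only space-times of constant curvature have faithful dielectric
analogs in a flat laboratory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued from Gauss' Theorema Egregium that a dielectric in
Minkowski space-time can never reproduce the expansion of all congruences of
light in a curved space-time, and can be tailored to only one congruence at a
time. We determine the actual limits. An analog that reproduces every
expansion on every transverse screen exists locally if and only if the
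curvature is constant, and we find all such media. De Sitter and anti-de Sitter
space-times therefore escape the no-go claim. Elsewhere the obstruction can be
quantified: the least error over all projections of a small region is, up to
numerical factors, the size of the region times its departure from constant
curvature. We also show that a single analog can reproduce four generic
analytic congruences but not five, and we classify the analogs that reproduce
all expansions on screens of constant laboratory time.

\bigskip
\noindent{\textit{keywords}}: analog space-times, null congruences,
transformation optics
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A map of the Earth cannot show all distances correctly, but it can show all
shortest routes correctly. The gnomonic projection draws every great circle as
a straight line, and in 1865 Beltrami proved that the surfaces admitting such a
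map are exactly those of constant curvature \cite{Beltrami}. Gauss' theorem
tells the cartographer that something must be distorted. Whether one
particular feature can be saved, and how large the error must be when it
cannot \cite{Milnor}, are separate questions.

The same questions arise when a space-time is modeled by a dielectric. Following
Gordon \cite{Gordon}, Plebanski \cite{Plebanski} and de Felice \cite{deFelice},
a vacuum metric may be traded for a medium in flat space-time, and metamaterials
have encouraged the detailed design of such media \cite{Schuster}. Thompson and
Frauendiener showed that the construction involves a freely chosen projection
of the space-time into the laboratory \cite{TF2010}.

Fathi and Thompson \cite{FT} asked whether this projection can preserve the
expansion of congruences of light. They derived the condition for one
congruence and solved it for radial rays in
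Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) space-time. They then argued that
preserving all expansions would force the vacuum and laboratory connections to
coincide, which curvature forbids, and concluded that a projection can serve
only one congruence. Later work developed the kinematics and the Raychaudhuri
equation in general media \cite{TF2017,Thompson2018}, but to our knowledge did
not revise these conclusions.

Here we show that the two connections need not coincide. They may differ by a
vector times the metric, and by nothing else. This replaces the no-go claim by
a necessary and sufficient condition of Beltrami's type, with an explicit list
of the faithful media. We then go beyond the question of exact agreement. We
bound the least possible error from above and below by the curvature, find that
the number of generic congruences served by one analog is four, and solve the
problem in which cross sections are taken at fixed laboratory time.

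Several geometric results lie close to ours. Matveev and Scholz found the
connections whose geodesics include all light rays of a metric \cite{MS}, and
our algebraic step is similar to theirs. Makhmali proved a conformal version of
Beltrami's theorem \cite{Makhmali}. These works concern the paths of rays,
whereas we impose a scalar condition on beams and assume nothing about paths.
The differential equations to which that condition reduces are familiar from
the theory of geodesic mappings \cite{Sinjukov,EM}. Optimal distortions of
\emph{length} in small Riemannian regions are studied in
Refs.~\cite{Milnor,MaorShachar}, and map distortions measured by the connection
in Ref.~\cite{GG}. In our problem a small error controls neither lengths nor
the whole connection, so the lower bound requires a different argument.

Section~\ref{sec:kin} recalls the kinematics of light in an analog.
Section~\ref{sec:faithful} classifies the faithful analogs, and
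Sec.~\ref{sec:least} estimates the least distortion when none exists.
Section~\ref{sec:partial} treats the two weaker requirements, and
Sec.~\ref{sec:conclusion} concludes. FLRW space-time is our running example.
Space-times are connected and four dimensional with signature $(-+++)$, all
fields and maps are smooth, $c=1$, and curvature conventions follow
Ref.~\cite{MTW}.

\section{Kinematics of Light in a Dielectric Analog}\label{sec:kin}

Let $\hat M$ be a space-time free of media, with metric $g_{AB}$ and connection
$\nabla$. An analog projection is a diffeomorphism $\cP$ of $\hat M$ onto a
region of a background space-time $\mathcal M$, which is Minkowski space-time
unless stated otherwise. Its Jacobian is $\Lambda^\mu{}_A$. The analog medium
$\mc$ is fixed by requiring that $\cP$ carry vacuum Maxwell fields to solutions of
\begin{equation}
 \ed\mathbf F=0,\qquad \ed\mathbf G=0,\qquad \mathbf G=\star\mc\mathbf F ,
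\end{equation}
and its optical metric is
$\gamma^{\mu\nu}=\Lambda^\mu{}_A\Lambda^\nu{}_Bg^{AB}$ \cite{TF2010,FT}. We pull
the background metric and connection back to $\hat M$ and denote them by
$\sg_{AB}$ and $\sG^A{}_{MN}$. Indices are always moved with $g$, or
equivalently with $\gamma$.

Consider a congruence of null geodesics with tangent $u^A$, and a second null
field $v^A$ not parallel to it, both future directed. The plane orthogonal to
both is the \emph{screen}, with projector
\begin{equation}\label{eq:h}
 h^{AB}=g^{AB}-\frac{u^Av^B+v^Au^B}{u\cdot v}.
\end{equation}
As in Ref.~\cite{FT}, the fields $u$, $v$ and $h$ are carried into the analog by
$\cP$, while derivatives there are taken with the background connection. The
transverse deformation of the beam is
$\bar B^A{}_B=h^A{}_Mh^N{}_B\nabla_Nu^M$ in the vacuum, and is the same
expression with ${}^*\nabla$ in the analog. The traces are the expansions
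${}^v\Theta$ and ${}^a\Theta$. Define the tensors
\begin{equation}\label{eq:DQ}
 D^A{}_{MN}=\sG^A{}_{MN}-\Gamma^A{}_{MN},\qquad
 Q_{MNS}=D_{MNS}+D_{NMS}=-{}^*\nabla_Sg_{MN}.
\end{equation}
The error in the expansion is then
\begin{equation}\label{eq:Delta}
 \Delta(u,v)={}^a\Theta-{}^v\Theta=h^{MN}D_{MNS}u^S
 =\tfrac12h^{MN}Q_{MNS}u^S .
\end{equation}
The equation $\Delta=0$ is the condition obtained in Sec.~IV\,C of
Ref.~\cite{FT}. If $x^\mu$ are inertial coordinates of the laboratory, then
${}^*\nabla_M{}^*\nabla_Nx^\mu=0$, and we have the working formulas
\begin{equation}\label{eq:work}
 \nabla_M\nabla_Nx^\mu=\Lambda^\mu{}_AD^A{}_{MN},\qquad
 \Delta=-\tfrac12h^{\mu\nu}u^\sigma\partial_\sigma\gamma_{\mu\nu}.
\end{equation}

Unlike the vacuum expansion, ${}^a\Theta$ depends in general on $v$
\cite{TF2017}, so a congruence must be specified together with its screen. We
call an analog \emph{faithful} if $\Delta=0$ for every congruence and every
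screen. The word refers only to this property, and not to the preservation of
lengths or times.

\section{Faithful Analogs of a Space-Time}\label{sec:faithful}

In Ref.~\cite{FT}, agreement for all congruences is taken to require $D=0$.
However, Eq.~(\ref{eq:Delta}) probes $D$ only with a null vector and a screen
orthogonal to it. We find that four of the forty components of $D$ escape
this test, and that they suffice to accommodate curvature.

\subsection{Condition on the projection}\label{sec:algebra}

Every null vector at a point is tangent to a local null geodesic congruence, so
faithfulness is an algebraic condition at each point. With
$\tau_S=Q^M{}_{MS}$, Eqs.~(\ref{eq:h}) and (\ref{eq:Delta}) turn $\Delta=0$ into
\begin{equation}\label{eq:T}
 T_{MNS}\,v^Mu^Nu^S=0,\qquad T_{MNS}=Q_{MNS}-\tfrac12g_{MN}\tau_S .
\end{equation}
This is linear in $v$, and the admissible $v$ span the tangent space. Hence
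$T_{MNS}u^Nu^S=0$ for all null $u$. A quadratic form that vanishes on the light
cone is a multiple of the metric, so there is a covector $b_M$ with
\begin{equation}
 T_{MNS}+T_{MSN}=2b_Mg_{NS}.
\end{equation}
Write this equation for the index orders $MNS$, $NSM$ and $SMN$, add the first
two and subtract the third. Since $T$ is symmetric in its first two indices,
\begin{equation}
 T_{MNS}=b_Mg_{NS}+b_Ng_{MS}-b_Sg_{MN}.
\end{equation}
The trace over $MN$ gives $\tau_S=2b_S$, and so $Q_{MNS}=b_Mg_{NS}+b_Ng_{MS}$.
The tensor $D_{MNS}-b_Mg_{NS}$ is therefore antisymmetric in $MN$ and symmetric
in $NS$, and must vanish:
\begin{equation}\label{eq:bg}
 D^A{}_{MN}=b^Ag_{MN}.
\end{equation}
Conversely, if Eq.~(\ref{eq:bg}) holds, the two versions of $\bar B^A{}_B$ differ
by $h^A{}_Mb^M\,h^N{}_Bu_N=0$, and $D^A{}_{MN}u^Mu^N=0$ for null $u$. We have
shown the following.

\begin{result}\label{res:alg}
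In any background, an analog is faithful if and only if
$D^A{}_{MN}=b^Ag_{MN}$ for some vector field $b^A$. It then reproduces the whole
tensor $\bar B^A{}_B$, including the trace-free part that carries shear and
vorticity, and its light rays are geodesics of the background with the same
affine parameters as in the vacuum.
\end{result}

\subsection{Analogs residing in Minkowski space-time}

In inertial coordinates $\sG=0$, and Eq.~(\ref{eq:bg}) says that the Christoffel
symbols of the optical metric are $\Gamma^\mu{}_{\nu\sigma}=-b^\mu\gamma_{\nu\sigma}$.
By uniqueness of the Levi-Civita connection, this is equivalent to
\begin{equation}\label{eq:linear}
 \partial_\sigma\gamma^{\mu\nu}=b^\mu\delta^\nu_\sigma+b^\nu\delta^\mu_\sigma .
\end{equation}
This linear equation is known in projective geometry \cite{EM} and is quickly
solved. Apply $\partial_\rho$, antisymmetrize in $\rho\sigma$, and contract
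$\nu$ with $\sigma$. One finds
$4\partial_\rho b^\mu=\delta^\mu_\rho\,\partial_\sigma b^\sigma$, which we write as
$\partial_\rho b^\mu=-K\delta^\mu_\rho$. Commuting derivatives once more shows
that $K$ is constant. Thus $b^\mu=B^\mu-Kx^\mu$ and
\begin{equation}\label{eq:media}
 \gamma^{\mu\nu}=A^{\mu\nu}+B^\mu x^\nu+B^\nu x^\mu-Kx^\mu x^\nu ,
\end{equation}
with constant $B^\mu$ and constant symmetric $A^{\mu\nu}$. Every tensor of this
form solves Eq.~(\ref{eq:linear}).

To identify the space-time being represented, use
$\partial_\rho\gamma_{\sigma\nu}=-b_\sigma\gamma_{\rho\nu}-b_\nu\gamma_{\rho\sigma}$
to obtain
\begin{equation}
 \partial_\rho\Gamma^\mu{}_{\sigma\nu}
 +\Gamma^\mu{}_{\rho\lambda}\Gamma^\lambda{}_{\sigma\nu}
 =K\delta^\mu_\rho\gamma_{\sigma\nu}
 +b^\mu\left(b_\sigma\gamma_{\rho\nu}+b_\rho\gamma_{\sigma\nu}
 +b_\nu\gamma_{\rho\sigma}\right).
\end{equation}
The bracket is symmetric in $\rho\sigma$, so
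$R^\mu{}_{\nu\rho\sigma}=K(\delta^\mu_\rho\gamma_{\sigma\nu}
-\delta^\mu_\sigma\gamma_{\rho\nu})$ and the curvature is the constant $K$. Every
value of $K$ occurs, as one sees by taking $A^{\mu\nu}=\eta^{\mu\nu}$ and
$B^\mu=0$ near the origin. Since space-times of equal constant curvature are
locally isometric, the classification is complete.

\begin{result}\label{res:flat}
A space-time admits faithful analogs in Minkowski space-time near each of its
points if and only if it has constant curvature. The faithful media are exactly
those with optical metric (\ref{eq:media}), on regions where it is Lorentzian,
and the curvature they represent is $K$.
\end{result}

For $K\neq0$ the choice $A^{\mu\nu}=\eta^{\mu\nu}$, $B^\mu=0$ has a cartographic
meaning. De Sitter or anti-de Sitter space-time is the quadric
$K\eta_{\mu\nu}x^\mu x^\nu+w^2=1$ in the flat metric $\eta+\ed w^2/K$, and this
projection discards $w$. It is the orthographic projection.

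The case $K=0$ applies to transformation optics, where Minkowski space-time is
mapped into itself. The expression (\ref{eq:media}) is a polynomial, so a
faithful medium with $\gamma^{\mu\nu}=\eta^{\mu\nu}$ on an open set is vacuum
throughout. A smooth transformation that is the identity outside a device is
thus faithful only if the device is empty.

\subsection{A faithful analog of de Sitter space-time}\label{sec:FLRW}

Take the FLRW metric $-\ed t^2+a(t)^2\ed\vec X^2$, with $H=\dot a/a$, and project
it by
\begin{equation}\label{eq:FLRWmap}
 x^0=\int a\,\ed t,\qquad x^i=aX^i .
\end{equation}
This is the map found for radial rays in Ref.~\cite{FT}, except for the choice
of laboratory time. From $\Gamma^t{}_{ij}=a\dot a\,\delta_{ij}$ and
$\Gamma^i{}_{tj}=H\delta^i_j$ we get
\begin{equation}\label{eq:Hess}
 \nabla_M\nabla_Nx^0=-\dot a\,g_{MN},\qquad
 \nabla_M\nabla_Nx^i=x^i\left(\dot H\,t_{,M}t_{,N}-H^2g_{MN}\right).
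\end{equation}
The terms proportional to $g_{MN}$ do not contribute to $\Delta$. With
$V=X^i\partial/\partial X^i$, Eqs.~(\ref{eq:Delta}) and (\ref{eq:work}) give
\begin{equation}\label{eq:FLRWerror}
 \Delta=\dot H\,u^t\,h^{MN}V_M\,t_{,N}.
\end{equation}

For $a=e^{Ht}$ with constant $H>0$ the error vanishes identically. Choosing
$x^0=e^{Ht}/H$, the entire expanding patch of de Sitter space-time is projected
faithfully onto the half-space $x^0>0$, with
$\gamma^{\mu\nu}=\mathrm{diag}(0,1,1,1)-H^2x^\mu x^\nu$. As a check, the ray
$\vec X=\vec X_0-\vec e\,e^{-Ht}/H$, with $\vec e$ a unit vector, becomes the
straight line $\vec x=Hx^0\vec X_0-\vec e/H$. Plebanski's formulas
\cite{Plebanski} give the permittivity, permeability and magnetoelectric vector
\begin{equation}
 \varepsilon^{ij}=\mu^{ij}=-\frac{\sqrt{-\gamma}}{\gamma_{00}}\gamma^{ij}
 =Hx^0\,\frac{\delta^{ij}-H^2x^ix^j}{1-H^2|\vec x|^2},\qquad
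 \frac{\gamma_{0i}}{\gamma_{00}}=\frac{H^2x^0x^i}{1-H^2|\vec x|^2}.
\end{equation}
These parameters diverge at the horizon $H|\vec x|=1$, as do those of the
physical-coordinate analog in Ref.~\cite{FT}, although $\gamma$ and $\mc$ are
regular there. This medium is an explicit counterexample to the no-go claim.

\subsection{Analogs residing in a curved background}

One might hope to mimic further space-times by curving the laboratory. The
connection $\Gamma^A{}_{MN}+b^Ag_{MN}$ is the Levi-Civita connection of $\sg$
exactly when it annihilates $\sg$. Result~\ref{res:alg} therefore says that an
analog is faithful if and only if
\begin{equation}\label{eq:Sin}
 \nabla_S\,\sg_{MN}=\lambda_Mg_{NS}+\lambda_Ng_{MS}
\end{equation}
for some $\lambda_M$, in which case $\lambda_M=\sg_{MA}b^A$. This is Sinjukov's
equation. Its nondegenerate solutions correspond to the metrics having the same
unparametrized geodesics as $g$, and $\lambda=0$ corresponds to those having the
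same connection \cite{Sinjukov,KM}. Theorem~2 of Kiosak and Matveev \cite{KM}
states that two metrics with the same geodesics on a connected four-manifold,
one of them Einstein, either have the same connection or have constant
curvature. Combining these facts gives the next statement.

\begin{result}\label{res:curved}
If $R_{AB}$ is proportional to $g_{AB}$ and the curvature is not constant, then
in any background an analog is faithful only if $D=0$.
\end{result}

A faithful analog of Schwarzschild or Kerr space-time thus needs a laboratory
that already has the connection and curvature of the black hole. The Einstein
assumption cannot be dropped. By the first of Eqs.~(\ref{eq:Hess}), every
spatially flat FLRW metric has the solutions $\sg=g-\alpha^2a^2\ed t^2$ of
Eq.~(\ref{eq:Sin}), with $\alpha$ constant. It is faithfully mimicked in this
second FLRW universe by a comoving medium with
$\varepsilon=\mu=\sqrt{1+\alpha^2a^2}$.

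\section{Least Distortion of an Analog}\label{sec:least}

We return to a flat laboratory. Result~\ref{res:flat} leaves open the possibility
that suitable projections make the error arbitrarily small. We now exclude this
and find the size of the least error.

Fix a point $p$, an orthonormal frame field near $p$, and Riemann normal
coordinates $z^A$ aligned with the frame at $p$. Let $U_r$ be the region
$\sum_A(z^A)^2<r^2$. The size $|\cdot|$ of a tensor is the root of the sum of its
squared components. For small $r$, frame and coordinate components give the same
size up to a factor close to one. Normalize $u$ and $v$ to have unit time
component in the frame, and keep their spatial directions at least $90^\circ$
apart, so that $h$ is bounded. The least distortion is
\begin{equation}
 \delta(r)=\inf_{\cP}\ \sup_{U_r}\ \max_{u,v}\,|\Delta(u,v)| ,
\end{equation}
where $\cP$ ranges over \emph{all} projections of $U_r$ into Minkowski
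space-time. The departure from constant curvature is measured by
\begin{equation}
 \Ro_{ABMN}=R_{ABMN}-\frac{R}{12}\left(g_{AM}g_{BN}-g_{AN}g_{BM}\right),
\end{equation}
which consists of the Weyl and trace-free Ricci parts of the curvature. Below,
$C$ denotes positive numerical constants, and $r$ is smaller than a threshold that
depends on the metric and frame but not on $\cP$.

Decompose
\begin{equation}\label{eq:split}
 D^A{}_{MN}=b^Ag_{MN}+E^A{}_{MN},\qquad b_N=D^A{}_{AN},\qquad E^A{}_{AN}=0 .
\end{equation}
The error depends only on $E$. The argument of Sec.~\ref{sec:algebra} needed
only that the vectors $v$ allowed for each $u$ span the tangent space, which is
still true. Hence $\max_{u,v}|\Delta|$ is a norm on the finite-dimensional space
of tensors $E$, and
\begin{equation}\label{eq:norm}
 C^{-1}|E|\le\max_{u,v}|\Delta|\le C|E| .
\end{equation}

\subsection{A nearly optimal projection}

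Put $K=R(p)/12$ and $z_M=\eta_{MN}z^N$, and imitate the orthographic projection
by taking
\begin{equation}\label{eq:near}
 x^A=z^A\left(1-\tfrac16K\,z^Mz_M\right).
\end{equation}
Up to terms of order $r^2$, the two connections in the normal chart are
\begin{equation}
 \sG^A{}_{MN}=-\tfrac13K\left(\delta^A_Mz_N+\delta^A_Nz_M+z^A\eta_{MN}\right),
 \qquad
 \Gamma^A{}_{MN}=-\tfrac13\left(R^A{}_{MNS}+R^A{}_{NMS}\right)z^S ,
\end{equation}
with the curvature evaluated at $p$. Subtracting,
\begin{equation}
 D^A{}_{MN}=-Kz^Ag_{MN}
 +\tfrac13\left(\Ro^A{}_{MNS}+\Ro^A{}_{NMS}\right)z^S+O(r^2).
\end{equation}
The first term produces no error, so $\delta(r)\le Cr|\Ro(p)|+O(r^2)$.

\subsection{A lower bound for all projections}

Take any projection and let $\epsilon=\sup_{U_r}|E|$. We may suppose
$\epsilon\le1/r$, since otherwise the bound we seek already holds for small $r$.
The difficulty is that $\Delta$ does not see $b$, so a very large $b$ might
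combine with a small $E$ to imitate the curvature. We show that flatness of the
laboratory limits $b$.

Flatness of $\sG$ means that
\begin{equation}
 R^A{}_{BMN}+\nabla_MD^A{}_{NB}-\nabla_ND^A{}_{MB}
 +D^A{}_{MS}D^S{}_{NB}-D^A{}_{NS}D^S{}_{MB}=0 .
\end{equation}
Inserting Eq.~(\ref{eq:split}) gives
\begin{equation}\label{eq:curv}
 R_{ABMN}+Z_{AM}g_{NB}-Z_{AN}g_{MB}=Y_{ABMN},\qquad Z_{AM}=\nabla_Mb_A+b_Ab_M ,
\end{equation}
where $Y_{ABMN}=y_{ABNM}-y_{ABMN}$ and
\begin{equation}
 y_{ABMN}=\nabla_ME_{ANB}+b_AE_{MNB}+E_{AMS}b^Sg_{NB}+E_{AMS}E^S{}_{NB}.
\end{equation}
Contracting with $g^{BN}$, and writing $Y_{AM}=g^{BN}Y_{ABMN}$, we obtain
\begin{equation}\label{eq:Riccati}
 R_{AM}+3\left(\nabla_Mb_A+b_Ab_M\right)=Y_{AM}.
\end{equation}

Fix once and for all a nonzero smooth function $\zeta_1$ with compact support in
the unit ball, let $\zeta(z)=\zeta_1(z/r)$, and define
\begin{equation}
 \langle f\rangle=\frac{\int\zeta^2f\,\ed^4z}{\int\zeta^2\,\ed^4z},\qquad
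 \beta^2=\Big\langle\sum_Ab_A^2\Big\rangle .
\end{equation}
Integration by parts and the Cauchy-Schwarz inequality give
$|\langle\partial_Mf\rangle|\le Cr^{-1}\langle f^2\rangle^{1/2}$. For small $r$
the components of $g$ and its inverse are at most $2$ in magnitude, their
first derivatives are at most $1/r$, and $|R_{AM}|\le r^{-2}$. It follows that
\begin{equation}\label{eq:avg}
 |\langle\nabla_Mb_A\rangle|\le\frac{C\beta}{r},\qquad
 |\langle Y\rangle|\le C\left(\frac{\epsilon}{r}+\beta\epsilon+\epsilon^2\right),
\end{equation}
where $Y$ stands for any component of $Y_{ABMN}$, $Y_{AM}$ or $Y_{AM}g_{NB}$.

Now set $M=A$ in Eq.~(\ref{eq:Riccati}) and sum over $A$ \emph{without} the
metric, so that the quadratic term is a sum of squares. Averaging, and using
Eq.~(\ref{eq:avg}) with $\epsilon\le1/r$, we find
$\beta^2\le C(r^{-2}+\beta/r)$. Therefore
\begin{equation}\label{eq:beta}
 \beta\le C/r .
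\end{equation}

Next eliminate $Z$ between Eqs.~(\ref{eq:curv}) and (\ref{eq:Riccati}):
\begin{equation}\label{eq:W}
 W_{ABMN}\equiv R_{ABMN}-\tfrac13\left(R_{AM}g_{NB}-R_{AN}g_{MB}\right)
 =Y_{ABMN}-\tfrac13\left(Y_{AM}g_{NB}-Y_{AN}g_{MB}\right).
\end{equation}
Up to sign and index order, $W$ is Weyl's projective tensor. It vanishes for
constant curvature and so is a linear function of $\Ro$. Its trace over $AM$ is
$\frac43(R_{BN}-\frac14Rg_{BN})$, and $W=\Ro$ when this trace is zero. The linear
function is thus injective, and $|\Ro|\le C|W|$. By Eqs.~(\ref{eq:avg}) and
(\ref{eq:beta}), the average of the right side of Eq.~(\ref{eq:W}) is at most
$C\epsilon/r$ in size. The average of the left side is $W(p)+O(r)$, independently
of $\cP$. Hence $\epsilon\ge C^{-1}r|\Ro(p)|-O(r^2)$, and Eq.~(\ref{eq:norm})
converts this into a bound on $\delta(r)$.

\begin{result}\label{res:least}
There are positive numerical constants $c_1$ and $c_2$ such that, for every
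space-time, point and frame,
\begin{equation}
 c_1|\Ro(p)|\,r-O(r^2)\ \le\ \delta(r)\ \le\ c_2|\Ro(p)|\,r+O(r^2)
 \qquad(r\to0).
\end{equation}
The projection (\ref{eq:near}) satisfies the upper bound.
\end{result}

We have not optimized $c_1$ and $c_2$. By Schur's lemma, a space-time of
nonconstant curvature has a point where $\Ro\neq0$, so its distortion cannot be
made arbitrarily small. For spatially flat FLRW space-time in the comoving frame,
$|\Ro|$ is a multiple of $|\dot H|$, and the error (\ref{eq:FLRWerror}) near
$\vec X=0$ is already of the optimal order. For a static frame at areal radius
$\varrho$ outside a Schwarzschild mass $m$, the least error is of order
$Gmr/\varrho^3$.

\section{Partially Faithful Analogs}\label{sec:partial}

An experiment may use only a few beams, or only one kind of screen. Either
restriction leaves more freedom than the single congruence of Ref.~\cite{FT}.

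\subsection{Finitely many congruences}

Let the metric and four pairs $(u_i,v_i)$ be real analytic near $p$. By
Eq.~(\ref{eq:work}), the conditions $\Delta(u_i,v_i)=0$ are four quasilinear
equations for the four functions $x^\mu$,
\begin{equation}\label{eq:four}
 (h_i)_M{}^N\,u_i^S\,(\Lambda^{-1})^M{}_\mu\nabla_N\nabla_Sx^\mu=0 .
\end{equation}
Suppose that some vector $\xi$ at $p$ has linearly independent projections
$h_i\xi$ on the four screens. After perturbing $\xi$ we also have
$\xi\cdot u_i\neq0$. Choose an analytic chart $z^A$ centered at $p$ with
$(\ed z^1)_A=\xi_A$ at $p$. The coefficient of $\partial_1^2x^\mu$ in
Eq.~(\ref{eq:four}) is then the invertible matrix
\begin{equation}
 (\xi\cdot u_i)\,(h_i\xi)_M(\Lambda^{-1})^M{}_\mu .
\end{equation}
The Cauchy-Kovalevskaya theorem provides a solution with $x^\mu=z^\mu$ and
$\partial_1x^\mu=\delta^\mu_1$ on $z^1=0$. Its Jacobian at $p$ is the identity,
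so it is a projection near $p$.

The hypothesis on $\xi$ is generic. It asks that an analytic function of the
null directions at $p$ be nonzero, so one example suffices. Take four
independent unit spacelike vectors $w_i$ close to a unit spacelike $\xi$. Let the
$i$th screen be spanned by $w_i$ and a spacelike vector orthogonal to both $w_i$
and $\xi$, and let $u_i,v_i$ be its null normals. Then
$h_i\xi=(\xi\cdot w_i)w_i$, and these are independent.

For five congruences we use the standard method of counting Taylor coefficients.
Fix a chart $z^A$ centered at $p$ in which $\ed z^0$ is timelike. A
configuration consists of $30$ functions: ten metric components, and two angles
for each of the ten null directions $u_i,v_i$, measured in the Gram-Schmidt
frame of the chart. The geodesic condition on each $u_i$ gives two first-order
equations. Since $u_i^0\ne0$, they can be solved for the $z^0$ derivatives of its
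two angles. A function has $d_k=\binom{k+4}{4}$ Taylor coefficients through order
$k$, and each solved equation determines the $d_{k-1}$ of them that contain a
$z^0$ derivative. The Taylor polynomials of configurations therefore form a
manifold $\mathcal J_k$ of dimension $30d_k-10d_{k-1}$. Each of its points is
realized by an analytic configuration, again by the Cauchy-Kovalevskaya theorem.

Outside a subset of $\mathcal J_k$ of measure zero, the five tensors $h_i^{AB}$
are linearly independent at $p$. Indeed, this is again the nonvanishing of an
analytic function, and the screens orthogonal to a single observer already span
the six-dimensional space of symmetric spatial tensors.

Suppose that such a configuration admits a smooth projection preserving all five
expansions. An affine change of the $x^\mu$ leaves $\sG$ unaltered, so we may
assume $x=z+O(z^2)$. In the chart $x$ the configuration obeys the ten geodesic
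equations and also
\begin{equation}
 h_i^{\mu\nu}u_i^\sigma\partial_\sigma\gamma_{\mu\nu}=0,\qquad i=1,\dots,5 .
\end{equation}
These can be solved locally for five of the derivatives
$\partial_0\gamma_{\mu\nu}$, which makes fifteen solved equations in all. The
Taylor polynomial in the chart $x$ thus lies in a manifold of dimension
$30d_k-15d_{k-1}$. The polynomial in the chart $z$ is a smooth function of it
and of the Taylor polynomial of $x(z)$ of order $k+1$, which has at most
$4d_{k+1}$ parameters. For $k=34$,
\begin{equation}
 4d_{35}=329\,004<330\,225=5d_{33}.
\end{equation}
The configurations that admit a projection therefore lie in the smooth image of
a manifold of dimension less than $\dim\mathcal J_{34}$. Such an image has
measure zero.

\begin{result}\label{res:four}
In an analytic space-time, the expansions of four analytic congruences with
generic analytic screens are reproduced near any given point by a single analog.
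For five congruences there is a set of measure zero in $\mathcal J_{34}$ such
that, if the Taylor polynomial at $p$ of the metric, congruences and screens lies
outside it, no analog of any neighborhood of $p$ reproduces all five expansions.
\end{result}

\subsection{Screens at fixed laboratory time}

A natural way to fix the screen is to photograph the beam at one instant of
laboratory time. Suppose the slices of constant $x^0$ are spacelike for the
optical metric, and write it as
\begin{equation}
 \gamma_{\mu\nu}\ed x^\mu\ed x^\nu=-N^2(\ed x^0)^2
 +q_{ij}\left(\ed x^i+N^i\ed x^0\right)\left(\ed x^j+N^j\ed x^0\right).
\end{equation}
With $n=N^{-1}(\partial_0-N^k\partial_k)$, any ray direction is $u=n+e$, where
$e$ is tangent to the slice and $q_{ij}e^ie^j=1$. The screen tangent to the slice
corresponds to $v=n-e$, and Eq.~(\ref{eq:work}) becomes
\begin{equation}
 \Delta=-\tfrac12\left(q^{ij}-e^ie^j\right)
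 \left(n^\sigma\partial_\sigma q_{ij}+e^k\partial_kq_{ij}\right),
\end{equation}
where $q^{ij}$ is the inverse of $q_{ij}$. This vanishes for all $e$ exactly when
its even and odd parts in $e$ vanish separately.

With $s_{ij}=n^\sigma\partial_\sigma q_{ij}$, the even part requires
$s_{ij}=q_{ij}q^{kl}s_{kl}$. Taking the trace shows that $s_{ij}=0$. The odd part,
made homogeneous in $e$, requires
\begin{equation}
 e^ie^je^k\left(\partial_kq_{ij}-q_{ij}\,\partial_k\ln\det q\right)=0
\end{equation}
for every spatial vector $e$. This is the Killing tensor equation
$\partial_{(k}\kappa_{ij)}=0$ for $\kappa_{ij}=q_{ij}/\det q$. Since
$\det\kappa=(\det q)^{-2}$, the relation between $q$ and $\kappa$ can be inverted.

\begin{result}\label{res:slices}
An analog whose slices of constant laboratory time are optically spacelike
reproduces the expansion of every congruence on screens tangent to those slices
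if and only if
\begin{equation}\label{eq:slices}
 q_{ij}=\frac{\kappa_{ij}}{\sqrt{\det\kappa}},\qquad
 \partial_{(k}\kappa_{ij)}=0,\qquad
 \left(\partial_0-N^k\partial_k\right)\kappa_{ij}=0
\end{equation}
for some positive definite $\kappa_{ij}$. The lapse $N$ is unrestricted.
\end{result}

The rank-two Killing tensors of Euclidean three-space form a twenty-dimensional
space, spanned by symmetric products of the forms $\ed x^i$ and
$x^i\ed x^j-x^j\ed x^i$ \cite{GThompson}. The possible geometries of a slice are
therefore known explicitly.

The simplest solution is $q_{ij}=\delta_{ij}$ with arbitrary lapse and shift. It
includes Schwarzschild space-time in Painlev\'e-Gullstrand coordinates
\cite{MartelPoisson}. It also includes the FLRW projection $x^0=t$, $x^i=aX^i$
of Ref.~\cite{FT}. That map was thought to be specific to the radial congruence,
but on these screens it reproduces the expansion of every congruence.

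\section{Conclusion}\label{sec:conclusion}

The limit on kinematical mimicry by a dielectric resembles Beltrami's theorem
more than Gauss'. Reproducing all expansions on all screens fixes the background
connection only up to a vector times the metric. In a flat laboratory this
freedom accommodates constant curvature and nothing else, and the resulting media
are given by Eq.~(\ref{eq:media}). The no-go claim of Ref.~\cite{FT} is therefore
false for de Sitter and anti-de Sitter space-times. For every space-time of
nonconstant curvature it is true in a stronger form, since no projection brings
the error in a small region below a fixed multiple of $r|\Ro|$.

The restriction to one congruence can also be lifted. Four generic analytic
congruences fit locally into one analog, while five in general do not. If cross
sections are taken at fixed laboratory time, all congruences are reproduced
precisely by the media of Eq.~(\ref{eq:slices}), among which are analogs of FLRW
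and Schwarzschild space-times. A statement about the expansion of light in an
analog should accordingly name the screen as well as the projection. All of
these results concern geometric optics in ideal lossless, dispersionless media,
and we have not addressed how closely such media can be fabricated.

\end{document}
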